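\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{tikz-cd}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\DB}{\underline{\Omega}}
\newcommand{\cHom}{\mathop{\mathcal{H}\!\mathit{om}}\nolimits}
\DeclareMathOperator{\Spec}{Spec}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
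\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setting}[theorem]{Setting}
\numberwithin{equation}{section}

\title{Higher $F$-injectivity via Deligne--Illusie}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kawakami and Witaszek showed that a normal isolated singularity in characteristic zero is $k$-Du Bois when a dense set of its reductions are $k$-$F$-injective, and that the converse follows from the ordinarity conjecture. We give a short proof of this theorem, including its general form for non-reflexive differentials. Both implications come from the Deligne--Illusie decomposition and Serre vanishing on one resolution.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The Hodge theory of a singular variety $X$ in characteristic zero is governed by the graded pieces $\DB^i_X\in D^b_{\rm coh}(X)$ of its Deligne--Du Bois complex. Comparing them with K\"ahler differentials leads to a hierarchy of singularities (see \cite{FL24,SVV23}):
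\begin{quote}
$X$ is \emph{$k$-Du Bois} if $\Omega^i_X\to\DB^i_X$ is an isomorphism for $i\leq k$, and \emph{pre-$k$-Du Bois} if $\cH^j(\DB^i_X)=0$ for $i\leq k$ and $j>0$.
\end{quote}
For $k=0$, the counterpart in positive characteristic is $F$-injectivity, by results of Schwede \cite{Sch09} and Bhatt--Schwede--Takagi \cite{BST17}. Kawakami and Witaszek \cite{KW24} found the counterpart for every $k$.

\begin{definition}[\cite{KW24}]\label{def:kFinj}
Let $X$ be a normal affine scheme of finite type and pure dimension $d$ over a perfect field of characteristic $p>0$, with $\Omega^i_X$ reflexive for $i\leq k$. Let $B\Omega^{[i]}_X\subseteq F_*\Omega^i_X$ consist of the forms which are locally exact on the smooth locus. One calls $X$ \emph{$k$-$F$-injective} if the inverse Cartier operator
\[
C^{-1}\colon H^j_\m(\Omega^i_X)\to H^j_\m\big(F_*\Omega^i_X/B\Omega^{[i]}_X\big)
\]
is injective at every closed point $\m$ whenever $i\leq k$ and $i+j\leq d$.
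\end{definition}

They also define \emph{pre-$k$-$F$-injectivity}, which makes sense without reflexivity; we recall it in Definition \ref{def:pre}. The purpose of this article is to give a simpler proof of their main theorem.

\begin{theoremA}[{\cite[Theorem A and Subsections 3.5, 3.6]{KW24}}]\label{thm:main}
Let $X$ be a normal affine variety with isolated singularities over a field $K$ of characteristic zero. Fix $k\geq0$ and a model $X_A$ of $X$ over a finitely generated $\bZ$-subalgebra $A\subseteq K$.
\begin{enumerate}
\item If $X_s$ is pre-$k$-$F$-injective for a Zariski-dense set of closed points $s\in\Spec A$, then $X$ is pre-$k$-Du Bois.
\item If Conjecture \ref{conj:ord} holds, then so does the converse.
\end{enumerate}
When $\Omega^i_X$ is reflexive for $i\leq k$, both statements hold with the prefix `pre' removed.
\end{theoremA}

\noindent As in \cite{KW24}, density in $\Spec A$ is the precise meaning of `for infinitely many primes'. A smooth projective scheme $V$ in characteristic $p$ is \emph{ordinary} if $H^j(V,B\Omega^i_V)=0$ for all $i$ and $j$, where $B\Omega^i_V$ is the sheaf of locally exact $i$-forms.

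\begin{conjecture}[Ordinarity conjecture]\label{conj:ord}
Let $V_A$ be a model of a smooth projective, possibly disconnected, scheme over a field of characteristic zero. Then the closed points $s$ with $V_s$ ordinary are dense in $\Spec A$.
\end{conjecture}

We deduce Theorem \ref{thm:main}, by routine spreading out, from a statement in one fixed characteristic.

\begin{theoremA}[Theorems \ref{thm:forward} and \ref{thm:converse}]\label{thm:charp}
Let $X$ be a normal affine variety with isolated singularities over a perfect field $\kappa$ of characteristic $p>\dim X$. Let $Y\to X$ be a log resolution as in Setting \ref{set:iso}, with exceptional divisor $E$. Suppose that $(Y,E)$ lifts to $W_2(\kappa)$ and that, for some divisor $E\leq D\leq pE$, none of the sheaves $\Omega^i_Y(\log E)(-D)$ has higher cohomology. If $X$ is pre-$k$-$F$-injective, then
\[
H^j(Y,\Omega^i_Y(\log E)(-E))=0\quad\text{for all $i\leq k$ and $j>0$}.
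\]
The converse holds if the strata of $E$ are ordinary.
\end{theoremA}

\subsection{Some comments on the proof of Theorem \ref{thm:charp}}
Put $\cA^\bullet=\Omega^\bullet_Y(\log E)(-E)$ and $d=\dim X$. This complex is quasi-isomorphic to its subcomplex $\Omega^\bullet_Y(\log E)(-D)$, whose terms have no higher cohomology. Hence the map to the stupid truncation
\[
\bH^n(Y,\cA^\bullet)\to\bH^n(Y,\cA^{\leq i})\quad\text{is zero for $n>i$.}
\]
By Deligne--Illusie, the inverse Cartier operator factors through this map, so a single application of it kills $H^j(Y,\cA^i)$ for $j>0$. If $X$ is pre-$i$-$F$-injective and $i+j<d$, every class in this group is therefore supported on $E$. Cohomology with supports in $E$ is finite-dimensional in these degrees, so the usual dimension count lifts the class to de Rham cohomology. The displayed vanishing then shows, by induction on $i$, that the class is zero. The same vanishing handles the degrees $i+j\geq d$ and, after dualising, gives the converse.

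\subsection{Relation to earlier work}
The proof of Theorem \ref{thm:main}(1) in \cite{KW24} constructs iterated Cartier operators along a resolution and passes through an auxiliary class of pseudo-pre-$k$-Du Bois singularities. It also needs Steenbrink vanishing and a Hodge-theoretic injectivity theorem, which has to be carried over to characteristic $p$. Injectivity theorems of this kind are proved in \cite{PSV24,Kov25,CDO26}, and \cite{KW26} gives a general result on reducing maps of local cohomology modulo $p$. The proof of (2) in \cite{KW24} takes place on a projective compactification with an ample divisor. For $k=0$, both directions are quoted from \cite{Sch09,BST17}.

None of these steps is needed here. Beyond resolution of singularities and standard facts on coherent cohomology, duality and logarithmic forms, we quote only Theorem \ref{thm:DI} and the description \eqref{eq:DB} of $\DB^i_X$.

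Several ideas are borrowed. Combining the decomposition with Serre vanishing is Raynaud's argument in \cite{DI87}, and obtaining injectivity from degeneration and a change of twist is the method of Esnault--Viehweg \cite{EV92}. Hara \cite{Har98} and Mehta--Srinivas \cite{MS97} brought such arguments to resolutions of singularities. Serre vanishing is used to kill powers of Frobenius in \cite{Sch09}, and iterated inverse Cartier operators in \cite{KW24,Kaw25}. Parts (2) and (3) of Proposition \ref{prop:vanishing} are analogues of Steenbrink vanishing \cite{Ste85} and of \cite[Lemma 2.5]{FL24}. Finally, the use of duality and residue sequences for the converse, the induction that ends its proof, and the comparisons in Lemma \ref{lem:compare} are taken from \cite{KW24}. We include proofs of all of these.

\section{Preliminaries}

\subsection{Notation and terminology}
\begin{itemize}
\item Ground fields are perfect, and $F$ is the absolute Frobenius. The functor $F_*$ changes neither cohomology groups nor their dimensions, so we omit it when taking cohomology.
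\item A \emph{simple normal crossing} (snc) divisor is a sum $E=E_1+\dots+E_r$ of smooth divisors, possibly disconnected or empty, which meet transversally. Its \emph{strata} are the schemes $\bigcap_{l\in I}E_l$ with $I\neq\emptyset$.
\item A sheaf $\cF$ on $Y$ is \emph{acyclic} if $H^j(Y,\cF)=0$ for all $j>0$.
\item For a bounded complex $\cK^\bullet$, the stupid truncations are the subcomplex $\cK^{\geq i}$ and the quotient $\cK^{\leq i}$. The canonical truncation is $\tau^{\leq i}\cK^\bullet$. If $\cK^a$ is acyclic for all $a\leq i$, then
\begin{equation}\label{eq:acyclic}
\bH^n(Y,\cK^{\leq i})=0\quad\text{for } n>i.
\end{equation}
\item Given an snc divisor $E$ on a smooth scheme $Y$ and a divisor $D$ supported on $E$, we write
\[
\cA^\bullet_D\coloneqq\Omega^\bullet_Y(\log E)(-D)\quad\text{and}\quad\cA^\bullet\coloneqq\cA^\bullet_E.
\]
These are subcomplexes of the de Rham complex of rational forms.
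\end{itemize}

\subsection{Cartier operators}
In this subsection, $Y$ is smooth of pure dimension $d$ over a perfect field $\kappa$ of characteristic $p>0$, and $E$ is an snc divisor. We do not assume that $Y$ is proper.

\begin{theorem}[{\cite[Theorem 7.2]{Kat70}, \cite[2.1 and 4.2]{DI87}; see also \cite[\S10]{EV92}}]\label{thm:DI}
The inverse Cartier operator gives isomorphisms
\[
C^{-1}\colon\Omega^i_Y(\log E)\xrightarrow{\ \cong\ }\cH^i(F_*\Omega^\bullet_Y(\log E)).
\]
If $p>d$ and $(Y,E)$ lifts to a smooth $W_2(\kappa)$-scheme with a relative snc divisor, then they are induced by an isomorphism $\bigoplus_i\Omega^i_Y(\log E)[-i]\cong F_*\Omega^\bullet_Y(\log E)$ in the derived category of $\cO_Y$-modules.
\end{theorem}

\subsubsection{Hara's lemma}

\begin{lemma}[{cf.\ \cite[Lemma 3.3]{Har98}}]\label{lem:Hara}
If $E\leq D\leq pE$, then the inclusion $\cA^\bullet_D\subseteq\cA^\bullet$ is a quasi-isomorphism.
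\end{lemma}
\begin{proof}
We pass from $E$ to $D$ by adding one irreducible component at a time. It suffices to show that $\cA^\bullet_{D'}/\cA^\bullet_{D'+V}$ is exact when the component $V$ has coefficient $0<a<p$ in $D'$. Take local coordinates adapted to $E$ with $V=\{t_1=0\}$, and let $\iota$ be contraction with $t_1\partial/\partial t_1$. It preserves both complexes. The Lie derivative $\dd\iota+\iota\dd$ kills the standard basis of logarithmic forms, maps $\cO_Y$ into $t_1\cO_Y$, and multiplies the monomial defining $D'$ by $a$. So it acts on the quotient as the unit $a$, and the quotient is locally contractible.
\end{proof}

By the projection formula, $F_*\Omega^\bullet_Y(\log E)\otimes\cO_Y(-E)=F_*\cA^\bullet_{pE}$. Tensoring Theorem \ref{thm:DI} with $\cO_Y(-E)$ and applying Lemma \ref{lem:Hara}, we obtain isomorphisms $C^{-1}\colon\cA^i\to\cH^i(F_*\cA^\bullet)$, which are the usual ones outside $E$. If $p>d$ and $(Y,E)$ lifts, they are induced by a decomposition
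\begin{equation}\label{eq:DI}
\bigoplus_i\cA^i[-i]\xrightarrow{\ \cong\ }F_*\cA^\bullet.
\end{equation}
Let $\cB^i\subseteq\cZ^i\subseteq F_*\cA^i$ be the boundaries and cycles, and put $\cG^i\coloneqq F_*\cA^i/\cB^i$. Then we have exact sequences
\begin{gather}
0\to\cB^i\to\cZ^i\xrightarrow{\ C\ }\cA^i\to0,\label{eq:BZA}\\
0\to\cB^i\to F_*\cA^i\to\cG^i\to0,\label{eq:BAG}\\
0\to\cA^i\xrightarrow{C^{-1}}\cG^i\xrightarrow{\ \dd\ }\cB^{i+1}\to0.\label{eq:AGB}
\end{gather}
Starting from $\cB^{d+1}=0$, the last two show by descending induction that $\cG^i$ and $\cB^i$ are locally free.

\subsubsection{Duality and residues for boundaries}
Let $B\Omega^i_Y(\log E)$ denote the boundaries of $F_*\Omega^\bullet_Y(\log E)$. The next two lemmas are needed only for the converse implication.

\begin{lemma}\label{lem:dual}
We have $\cHom(\cB^{i+1},\omega_Y)\cong B\Omega^{d-i}_Y(\log E)$.
\end{lemma}
\begin{proof}
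The wedge product $\cA^i\otimes\Omega^{d-i}_Y(\log E)\to\omega_Y$ is perfect, and $C\colon F_*\omega_Y\to\omega_Y$ is the trace of Frobenius \cite[\S1.3]{BK05}. By duality for $F$, the pairing $C(\alpha\wedge\beta)$ between $F_*\cA^i$ and $F_*\Omega^{d-i}_Y(\log E)$ is perfect. Since $C$ kills exact forms, the Leibniz rule shows that the transpose of $\dd\colon F_*\cA^i\to F_*\cA^{i+1}$ is
\[
\pm\dd\colon F_*\Omega^{d-i-1}_Y(\log E)\to F_*\Omega^{d-i}_Y(\log E).
\]
The first map has locally free cokernel $\cG^{i+1}$, so its image is dual to the image of its transpose.
\end{proof}

\begin{lemma}\label{lem:ordinary}
If the strata of $E$ are projective and ordinary, then for all $i$ and $j$
\[
H^j(Y,\cB^i)\cong H^j(Y,B\Omega^i_Y)\cong H^j(Y,B\Omega^i_Y(\log E)).
\]
\end{lemma}
\begin{proof}
Write $E=E_1+\dots+E_r$. We use induction on $r$, the case $r=0$ being trivial. Put $V=E_r$ and $E'=E-V$. Restriction and residue give exact sequences of complexes \cite[2.3]{EV92}
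\begin{gather*}
0\to\Omega^\bullet_Y(\log E)(-E)\to\Omega^\bullet_Y(\log E')(-E')\to\Omega^\bullet_V(\log E'|_V)(-E'|_V)\to0,\\
0\to\Omega^\bullet_Y(\log E')\to\Omega^\bullet_Y(\log E)\to\Omega^{\bullet-1}_V(\log E'|_V)\to0.
\end{gather*}
Apply $F_*$. In each sequence the first complex has locally free cohomology sheaves, and the first map is an isomorphism outside $V$. This map is thus injective on cohomology sheaves, which implies that the boundaries of the three complexes form a short exact sequence.

By the induction hypothesis for $(V,E'|_V)$ and the ordinarity of $V$, the boundaries of the complexes on the right have no cohomology in any degree. So replacing $E$ by $E'$ does not change the groups in the statement, and we conclude by the induction hypothesis for $(Y,E')$.
\end{proof}

\section{Comparison of $k$-$F$-injective and $k$-Du Bois singularities}

\begin{setting}\label{set:iso}
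Let $X$ be a normal affine scheme of finite type and pure dimension $d$ over a perfect field. Assume that its reduced singular locus $\Sigma$ is finite, and put $U=X\setminus\Sigma$. Let $\pi\colon Y\to X$ be a projective resolution which is an isomorphism over $U$ and such that $E=\pi^{-1}(\Sigma)_{\rm red}$ is an snc divisor.
\end{setting}

Let $\cF$ be a vector bundle on $Y$. Its higher cohomology modules are finite and supported on $\Sigma$, hence finite-dimensional. Since $H^j_E(Y,\cF)=\bH^j_\Sigma(X,R\pi_*\cF)$, local duality \cite[Tag 0AAK]{Sta} and Grothendieck duality for $\pi$ give an isomorphism of finite-dimensional vector spaces
\begin{equation}\label{eq:duality}
H^j_E(Y,\cF)\cong H^{d-j}(Y,\cHom(\cF,\omega_Y))^*\quad\text{for } j<d.
\end{equation}

\subsection{The two notions along a resolution}

\begin{lemma}\label{lem:DB}
In Setting \ref{set:iso}, suppose that the characteristic is zero. Then $X$ is pre-$k$-Du Bois if and only if $\cA^i$ is acyclic for all $i\leq k$. If $\Omega^i_X$ is reflexive for $i\leq k$, this is also equivalent to $X$ being $k$-Du Bois.
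\end{lemma}
\begin{proof}
We use the standard exact triangle (\cite[\S3]{Ste85}, \cite[\S7.3]{PS08})
\begin{equation}\label{eq:DB}
R\pi_*\cA^i\to\DB^i_X\to\Omega^i_\Sigma\xrightarrow{+1}.
\end{equation}
Here $\Omega^i_\Sigma=0$ for $i>0$, while $\cO_X\to\cO_\Sigma$ is surjective with kernel $\pi_*\cA^0$. Hence $\cH^j(\DB^i_X)=R^j\pi_*\cA^i$ for $j>0$, which proves the first claim. Moreover, $\cH^0(\DB^i_X)$ is $\cO_X$ or $\pi_*\cA^i$, so it is torsion-free. The map $\Omega^i_X\to\cH^0(\DB^i_X)$ is an isomorphism on $U$, and is therefore an isomorphism when $\Omega^i_X$ is reflexive.
\end{proof}

\begin{definition}[{\cite[Subsection 3.3]{KW24}}]\label{def:pre}
In Setting \ref{set:iso}, suppose that the characteristic is positive. One calls $X$ \emph{pre-$k$-$F$-injective} if the following hold for $0\leq i\leq k$.
\begin{enumerate}
\item[(a)] The map $C\colon\pi_*\cZ^i\to\pi_*\cA^i$ is surjective, so that $\pi_*\cA^i\cong\pi_*\cZ^i/\pi_*\cB^i$.
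\item[(b)] The resulting map $C^{-1}\colon H^j_\m(\pi_*\cA^i)\to H^j_\m(F_*\pi_*\cA^i/\pi_*\cB^i)$ is injective for all closed points $\m$ and all $j\leq d-i$.
\end{enumerate}
\end{definition}

\noindent At a smooth point, (b) concerns only $(i,j)=(0,d)$, and it holds because regular rings are $F$-injective. So we may replace the groups $H^j_\m$ by $H^j_\Sigma$. For $i=0$, the definition in \cite{KW24} has $\cO_X$ in place of $\pi_*\cA^0$; part (2) below shows that this makes no difference.

\begin{lemma}\label{lem:compare}
In the situation of Definition \ref{def:pre}, the following hold.
\begin{enumerate}
\item Conditions {\rm(a)} and {\rm(b)} do not depend on $\pi$.
\item For $i=0$, they hold if and only if $X$ is $F$-injective.
\item If $\Omega^i_X$ is reflexive for $i\leq k$, then $X$ is pre-$k$-$F$-injective if and only if it is $k$-$F$-injective.
\end{enumerate}
\end{lemma}
\begin{proof}
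View $\pi_*\cA^i$ inside the pushforward $\Omega^{[i]}_X$ of $\Omega^i_U$. This subsheaf determines the other data: $\pi_*\cZ^i$ consists of its closed forms, $C$ is the Cartier operator of $U$, and $\pi_*\cB^i=\ker C$ by \eqref{eq:BZA}.

(1) Let $(Y',E')$ be another resolution. The map $g\colon Y'\dashrightarrow Y$ is a morphism outside a subset of codimension at least two, and there $g^{-1}(E)=E'$ as sets. Thus $g^*$ takes logarithmic forms to logarithmic forms, and $\cO_Y(-E)$ into $\cO_{Y'}(-E')$. So the subsheaf defined by $Y$ lies in the one defined by $Y'$, and they are equal by symmetry.

(2) Condition (a) holds as $\cB^0=0$, and $C^{-1}$ is Frobenius on the ideal $\pi_*\cA^0$ of $\Sigma$. For $\m\in\Sigma$, this ideal has the same local cohomology as $\cO_X$ except in degree one. In that degree $H^1_\m(\cO_X)=0$ by normality, while $H^1_\m(\pi_*\cA^0)$ is the residue field, on which Frobenius is injective.

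(3) By (2), we need only consider $0<i\leq k$. In local coordinates one sees that $\cA^i$ consists of the regular $i$-forms which restrict to zero on each component of $E$. Forms pulled back from $X$ have this property, because $\Omega^i_\Sigma=0$. So the isomorphism $\Omega^i_X\to\Omega^{[i]}_X$ factors through $\pi_*\cA^i$. It follows that $\pi_*\cA^i=\Omega^i_X$ and $\pi_*\cB^i=B\Omega^{[i]}_X$, and (b) becomes the condition of Definition \ref{def:kFinj}. Condition (a) is automatic, since
\[
C\big(f_0^p(f_1\cdots f_i)^{p-1}\dd f_1\wedge\dots\wedge\dd f_i\big)=f_0\,\dd f_1\wedge\dots\wedge\dd f_i.\qedhere
\]
\end{proof}

\subsection{Vanishing theorem}

\begin{setting}\label{set:lift}
In Setting \ref{set:iso}, assume further that the ground field $\kappa$ has characteristic $p>d$, that $(Y,E)$ lifts to $W_2(\kappa)$, and that there is a divisor $E\leq D\leq pE$ such that $\cA^i_D$ is acyclic for every $i$.
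\end{setting}

\begin{proposition}\label{prop:vanishing}
In Setting \ref{set:lift}, the following hold for every $i\geq0$.
\begin{enumerate}
\item The map $\bH^n(Y,\cA^\bullet)\to\bH^n(Y,\cA^{\leq i})$ is zero for $n>i$.
\item $H^j(Y,\cA^i)=0$ for $i+j>d$.
\item $\bH^n(Y,\cA^{\leq i})=0$ if $n>i$ and $n\geq d$.
\item The map $C^{-1}\colon H^j(Y,\cA^i)\to H^j(Y,\cG^i)$ is zero for $j>0$.
\item $H^j(Y,\cB^i)=0$ for $i+j>d$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) The source equals $\bH^n(Y,\cA_D^\bullet)$ by Lemma \ref{lem:Hara}. So the map factors through $\bH^n(Y,\cA_D^{\leq i})$, which vanishes by \eqref{eq:acyclic}.

(2) Taking $i=d$ in (1) gives $\bH^n(Y,\cA^\bullet)=0$ for $n>d$. Now apply \eqref{eq:DI}.

(3) By (2), we have $\bH^{n+1}(Y,\cA^{\geq i+1})=0$. So the zero map in (1) is surjective.

(4) Since \eqref{eq:DI} induces $C^{-1}$ on cohomology sheaves, the composition
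\[
\cA^i[-i]\to F_*\cA^\bullet\to F_*\cA^{\leq i}\to\cG^i[-i]
\]
is $C^{-1}[-i]$. The middle arrow is zero on $\bH^{i+j}$ by (1).

(5) We may assume that $0<i\leq d$, as otherwise $\cB^i=0$. Then $j>0$. The exact sequence of complexes
\[
0\to\tau^{\leq i-1}F_*\cA^\bullet\to F_*\cA^{\leq i-1}\xrightarrow{\ \dd\ }\cB^i[1-i]\to0
\]
gives an exact sequence
\[
\bH^{i+j-1}(Y,\cA^{\leq i-1})\to H^j(Y,\cB^i)\to\bH^{i+j}(Y,\tau^{\leq i-1}\cA^\bullet).
\]
The first group is zero by (3). The last is $\bigoplus_{a<i}H^{i+j-a}(Y,\cA^a)$ by \eqref{eq:DI}, and is zero by (2).
\end{proof}

\subsection{From $F$-injectivity to the Du Bois property}

\begin{theorem}\label{thm:forward}
In Setting \ref{set:lift}, if $X$ is pre-$k$-$F$-injective, then $\cA^i$ is acyclic for all $i\leq k$.
\end{theorem}
\begin{proof}
Fix $0\leq i\leq k$ and assume by induction that $\cA^a$ is acyclic for $a<i$. Let $\alpha\in H^j(Y,\cA^i)$ with $j>0$, and put $n=i+j$. By \eqref{eq:acyclic}, we have $\bH^{n-1}(Y,\cA^{\leq i-1})=0$, so the natural map
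\[
\varepsilon\colon H^j(Y,\cA^i)\to\bH^n(Y,\cA^{\leq i})
\]
is injective. We show that $\varepsilon(\alpha)=0$. For $n\geq d$ this follows from Proposition \ref{prop:vanishing}(3), so assume that $n<d$.

As $X$ is affine and $j>0$, we have $H^j(U,-)=H^{j+1}_\Sigma(X,-)$ on coherent sheaves. Since $j+1\leq d-i$, Definition \ref{def:pre}(b) says that
\[
C^{-1}\colon H^j(U,\cA^i)\to H^j(U,\cG^i)
\]
is injective. But $C^{-1}(\alpha)=0$ by Proposition \ref{prop:vanishing}(4). Hence $\alpha|_U=0$, that is, $\alpha$ comes from $H^j_E(Y,\cA^i)$.

Now consider the spectral sequence
\[
\mathrm{E}_1^{a,b}=H^b_E(Y,\cA^a)\ \Longrightarrow\ \bH^{a+b}_E(Y,\cA^\bullet).
\]
Its terms of total degree $n<d$ are finite-dimensional by \eqref{eq:duality}, and their dimensions add up to $\dim\bH^n_E(Y,\cA^\bullet)$ by \eqref{eq:DI}. Thus $\mathrm{E}_1^{i,j}=\mathrm{E}_\infty^{i,j}$, and so $\bH^n_E(Y,\cA^{\geq i})\to H^j_E(Y,\cA^i)$ is surjective. Forgetting supports, we see that $\alpha$ lifts to the upper left corner of the commutative square
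\[
\begin{tikzcd}
\bH^n(Y,\cA^{\geq i})\arrow[r]\arrow[d]&\bH^n(Y,\cA^\bullet)\arrow[d]\\
H^j(Y,\cA^i)\arrow[r,"\varepsilon"]&\bH^n(Y,\cA^{\leq i}).
\end{tikzcd}
\]
The right vertical arrow is zero by Proposition \ref{prop:vanishing}(1). Therefore $\varepsilon(\alpha)=0$.
\end{proof}

\subsection{From the Du Bois property to $F$-injectivity}

\begin{theorem}\label{thm:converse}
In Setting \ref{set:lift}, suppose that the strata of $E$ are ordinary and that $\cA^i$ is acyclic for all $i\leq k$. Then $X$ is pre-$k$-$F$-injective.
\end{theorem}
\begin{proof}
Let $i+j\leq d$. By \eqref{eq:duality} and Lemma \ref{lem:dual}, followed by Lemma \ref{lem:ordinary},
\[
H^{j-1}_E(Y,\cB^{i+1})^*\cong H^{d-j+1}(Y,B\Omega^{d-i}_Y(\log E))\cong H^{d-j+1}(Y,\cB^{d-i}).
\]
The last group is zero by Proposition \ref{prop:vanishing}(5), because $(d-i)+(d-j+1)>d$. By \eqref{eq:AGB}, it follows that
\begin{equation}\label{eq:inj}
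C^{-1}\colon H^j_E(Y,\cA^i)\to H^j_E(Y,\cG^i)\quad\text{is injective for } i+j\leq d.
\end{equation}

It remains to push this statement down to $X$. Starting from $\cB^0=0$, the sequences \eqref{eq:BAG} and \eqref{eq:AGB} show by induction that $\cB^i$ and $\cG^i$ are acyclic for $i\leq k$. For such $i$, the sequence \eqref{eq:BZA} gives condition (a) of Definition \ref{def:pre}, and \eqref{eq:BAG} gives $\pi_*\cG^i=F_*\pi_*\cA^i/\pi_*\cB^i$. Since $H^j_E(Y,\cF)=H^j_\Sigma(X,\pi_*\cF)$ for an acyclic coherent sheaf $\cF$, condition (b) is exactly \eqref{eq:inj}.
\end{proof}

\subsection{Reduction modulo $p$}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The hypotheses on $X$ descend to the generic fibre of $X_A$. By Lemma \ref{lem:DB} and flat base change, the pre-$k$-Du Bois property is unaffected by field extensions. So we may assume that $K$ is the fraction field of $A$.

By Hironaka's theorem \cite{Hir64}, there is a resolution $\pi$ as in Setting \ref{set:iso} which is a composition of blow-ups with centres over $\Sigma$. It is then the blow-up of one ideal $J$ with zero set $\Sigma$ \cite[Tag 080B]{Sta}. Write $J\cO_Y=\cO_Y(-H)$, so that $H$ is effective with support $E$ and $-H$ is $\pi$-ample. By Serre vanishing, we can fix $D=mH\geq E$ such that every $\cA^i_D$ is acyclic.

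Inverting a nonzero element of $A$ does not affect density. After doing so, we may assume the following.
\begin{enumerate}
\item[(i)] The ring $A$ is smooth over $\bZ$, and the characteristic of every closed point exceeds $d$ and all coefficients of $D$.
\item[(ii)] The data $\pi$, $E$, $D$ extend over $A$, with $Y_A$ smooth and $E_A$ relatively snc over $A$, and every closed fibre is as in Setting \ref{set:iso}.
\item[(iii)] If $\cF$ is one of the sheaves $\Omega^i_{Y_A/A}(\log E_A)(-E_A)$ and $\Omega^i_{Y_A/A}(\log E_A)(-D_A)$, then every $H^j(Y_A,\cF)$ is free over $A$.
\end{enumerate}
For (iii), we apply generic freeness \cite[Tag 051S]{Sta} to finitely many coherent sheaves on $X_A$.

Let $s\in\Spec A$ be a closed point. For $\cF$ as in (iii), the \v{C}ech complex of a finite affine cover is bounded, with flat terms and flat cohomology over $A$. So its cohomology commutes with every base change. By freeness, $\cF$ is acyclic on $Y_s$ if and only if it is acyclic on $Y$. Also, $A\to\kappa(s)$ lifts to $W_2(\kappa(s))$ by smoothness, and hence so does $(Y_s,E_s)$. Thus every closed fibre is as in Setting \ref{set:lift}, and by Lemma \ref{lem:DB},
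\[
\text{$X$ is pre-$k$-Du Bois}\iff\text{$\Omega^i_{Y_s}(\log E_s)(-E_s)$ is acyclic for all $i\leq k$.}
\]

Statement (1) now follows from Theorem \ref{thm:forward}, applied at any one point of the given dense set. For (2), apply Conjecture \ref{conj:ord} to the disjoint union of the strata of $E$. It gives a dense set of points $s$ at which all strata of $E_s$ are ordinary, and Theorem \ref{thm:converse} applies at each of them.

Finally, suppose that $\Omega^i_X$ is reflexive for $i\leq k$. Then there are exact sequences $0\to\Omega^i_X\to\cO_X^{\oplus a}\to\cO_X^{\oplus b}$. After inverting one more element of $A$, they extend over $A$ and, by generic freeness, stay exact on every fibre. So $\Omega^i_{X_s}$ is reflexive for $i\leq k$, and Lemmas \ref{lem:DB} and \ref{lem:compare}(3) remove the prefix `pre' on both sides.
\end{proof}

\end{document}
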